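\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\title{A short proof of the even-dimensional distance theorem\\ over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pham, Shen, Tran and Xue proved the Erd\H{o}s--Falconer distance conjecture
over prime fields in even dimensions, up to logarithmic factors. We give a
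short elementary proof of their theorem, in a slightly stronger form. For a
nondegenerate quadratic form $Q$ on $\mathbb F_p^{2m}$, with $p$ odd, every
set $E$ of more than $p^m$ points satisfies
\[
 |\{Q(x-y):x,y\in E\}|\gg\min\left\{p,\ \frac{|E|}{p^{m-1}L_E^2}\right\},
 \qquad L_E=\log\left(2+\frac{p^{m+1}}{|E|}\right).
\]
The new step pairs two gradients by the Klein form on the space of lines.
It eliminates the exceptional lines of the original argument, together with
the intersection theory and the induction that control them. The deepest
fact we use from algebraic geometry is B\'ezout's theorem for plane curves,
and no incidence theorem is assumed.
\end{abstract}

\section{Introduction}

How few distances can a large set determine? Erd\H{o}s \cite{Erdos} raised
this question for $N$ points of the real plane, where Guth and Katz \cite{GK}
obtained the nearly sharp lower bound $cN/\log N$. Falconer \cite{Falconer}
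posed a version in which size is measured by Hausdorff dimension. The
finite-field problem has features of both: one asks how many points force
the distances to fill a fixed proportion of the field.

\subsection{Previous results over finite fields}

For a quadratic form $Q$ over $\Fp$ and a set $E$ in its domain, put
\[
 \Delta_Q(E)=\{Q(x-y):x,y\in E\}.
\]
The symbols $\ll$, $\gg$ and $O$ hide absolute constants only. In particular,
these constants never depend on the prime, the dimension or the form.

In dimension $2m$, the Erd\H{o}s--Falconer conjecture predicts a positive
proportion of all distances as soon as $|E|\ge p^{m+\varepsilon}$. Iosevich
and Rudnev \cite{IR} reached the exponent $m+1/2$. In the plane this was
lowered to $4/3$ in \cite{CEHIK,BHIPR}, and to $5/4$ by Murphy, Petridis,
Pham, Rudnev and Stevens \cite{MPPRS}. Pham, Shen and Xue \cite{PSX} reduced
all even dimensions to the plane and obtained the exponent $m+1/4$.

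In 2026, Lewko \cite{Lewko} and Miao and Xie \cite{MX} proved the
Szemer\'edi--Trotter theorem in positive characteristic, using polynomials in
a point and a slope; see \cite{Yu} for an account of both proofs. Pham, Shen,
Tran and Xue \cite{PSTX} carried this method to three dimensions. They deduced
\cite[Theorem~1.1]{PSTX} that, for $|E|>p^m$,
\begin{equation}\label{eq:PSTX}
 |\Delta_Q(E)|\gg\min\left\{\frac p{L_E},\ \frac{|E|}{p^{m-1}L_E^2}\right\},
 \qquad L_E:=\log\left(2+\frac{p^{m+1}}{|E|}\right).
\end{equation}
Theirs is the only earlier proof of \eqref{eq:PSTX} that we know. Our purpose
is to give a simpler one.

\subsection{The distance theorem}

A nondegenerate form in dimension $2m$ is \emph{split} if it vanishes on a
subspace of dimension $m$.

\begin{theorem}\label{thm:even}
Suppose that $p$ is an odd prime, $m\ge1$, and $Q$ is a nondegenerate
quadratic form on $\Fp^{2m}$. Every $E\subseteq\Fp^{2m}$ with $|E|>p^m$
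satisfies
\[
 |\Delta_Q(E)|\gg\min\left\{p,\ \frac{|E|}{p^{m-1}L_E^2}\right\}.
\]
When $Q$ is not split, $|E|\ge p^m$ suffices, and $L_E^2$ may be replaced by
$L_E$.
\end{theorem}

Since $L_E\ge\log2$, this contains \eqref{eq:PSTX} and its nonsplit refinement
\cite[Remark~1.2]{PSTX}. It also gives $|\Delta_Q(E)|\gg p$ for
$|E|\ge p^m\log^2p$. All our comparisons are with the version of \cite{PSTX}
that bears its original title. We have not seen the later, retitled version,
and we claim no priority for replacing $p/L_E$ by $p$.

Theorem~\ref{thm:even} is derived from the planar case.

\begin{theorem}\label{thm:plane}
Suppose that $Q$ is a nondegenerate binary form over $\Fp$, with $p$ odd, and
that $E\subseteq\Fp^2$. Then
\[
 |\Delta_Q(E)|\gg
 \begin{cases}
 \min\{p,\,|E|/\log p\}&\text{if $Q$ is not split and $|E|\ge p/3$},\\[2pt]
 \min\{p,\,|E|/\log^2p\}&\text{if $Q$ is split and $|E|>p$}.
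 \end{cases}
\]
\end{theorem}

\subsection{The incidence tool}

From now on $\F$ is an algebraically closed field of characteristic $p$. In
this subsection and in Sections~\ref{sec:lines}--\ref{sec:incidence},
characteristic zero is also allowed, with the convention $p=\infty$. For a
finite set $\cL$ of lines in $\F^3$, let $r_\cL(u)$ count its lines through
the point $u$. Put $I(X,\cL)=\sum_{u\in X}r_\cL(u)$, and let $R_k(\cL)$ count
the points with $r_\cL(u)\ge k$.

\begin{theorem}\label{thm:incidence}
Consider finite sets $X$ of points and $\cL$ of lines in $\F^3$, with at most
$s$ of the lines in any plane. If integers $d,e$ satisfy
\[
 32\le e\le d<p/5,\qquad d^3\ge24e|X|,\qquad de\ge2s,
\]
then
\[
 I(X,\cL)\le400\left(\frac de\,|\cL|+e^2|X|\right).
\]
\end{theorem}

Taking $e$ of order $\sqrt k$ and $d$ of order $\sigma/\sqrt k$ gives a bound
of Guth--Katz type.

\begin{corollary}\label{cor:rich}
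If $|\cL|\le\sigma^2$ and no plane contains more than $\sigma$ lines of $\cL$,
then
\[
 R_k(\cL)\ll\frac{\sigma^3}{k^2}
 \qquad\text{for}\quad 10^7\left(1+\frac{\sigma^2}{p^2}\right)\le k\le\sigma.
\]
\end{corollary}

Unlike \cite[Theorem~1.4]{PSTX}, the corollary says nothing about bounded $k$.
That range is not needed for Theorem~\ref{thm:even}. On the other hand, the
corollary allows many more than $p^2$ lines.

\subsection{Sources and main ideas}

We keep the framework of \cite{PSTX}. One constructs a polynomial in a point
and two slopes that vanishes to high order along every line through every
point of $X$; in the plane, this interpolation appears in \cite{MX}. At a line
where the polynomial has least order, a Wronskian argument shows that the
gradients of the low-degree polynomials vanishing on the family span a plane
of a special type. Second derivatives then show that the relevant curves of
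directions have flexes, so that most incidences lie in planar pencils. These
ideas are all from \cite[Sections~4, 5 and~7]{PSTX}.

The difficulty is the passage from first to second derivatives. In \cite{PSTX}
the first-order identities are differentiated along a curve in the space of
lines. Lines lying on no such curve are exceptional. They are counted by
intersection theory for an ascending chain of ideal sheaves, and their
incidences are bounded by induction.

We observe that no curve is needed. The special planes are totally isotropic
for the Klein form $\langle\,,\rangle$. Hence, for suitable $S_1,S_2$ vanishing
on the finite family, $\langle\nabla S_1,\nabla S_2\rangle$ is \emph{one more
low-degree polynomial vanishing on the family}. The first-order statement
applies to it as well, and this yields the second-order statement. The last
step is the classical fact, familiar from the uniqueness of the Levi-Civita
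connection, that a $3$-tensor skew in its first two arguments and symmetric in
its last two is zero.

We can therefore delete the lines one at a time, as in the proofs of the
joints theorem in \cite{KSS,Quilodran}. There are three further savings. The
curves of directions come from B\'ezout's theorem once the lines are ordered,
without a second interpolation. Large sets need no random sampling, because
Theorem~\ref{thm:incidence} does not restrict $|\cL|$. Points of low
multiplicity are handled by a first moment, so neither the joints theorem nor
Koll\'ar's results on surfaces are used.

Section~\ref{sec:prelim} collects classical facts. Section~\ref{sec:lines}
sets up the polynomials, and Section~\ref{sec:least} contains the new step.
Section~\ref{sec:incidence} proves Theorem~\ref{thm:incidence} and its
corollary. Sections~\ref{sec:plane} and~\ref{sec:even} prove
Theorems~\ref{thm:plane} and~\ref{thm:even} by shortened forms of the
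reductions in \cite{ES,PSX,PSTX}.

\section{Preliminaries}\label{sec:prelim}

The two lemmas below are classical, and versions of both are used in
\cite{PSTX}. We prove them to show where the characteristic enters.

\subsection{Plane curves}

B\'ezout's theorem says that plane curves of degrees $h$ and $h'$ without a
common component meet in at most $hh'$ points, counted with multiplicity. At a
smooth point, a curve has a formal parametrization
\begin{equation}\label{eq:param}
 \gamma(\xi)=\gamma(0)+\xi v+\xi^2v'+\cdots,\qquad v\ne0.
\end{equation}
The point is a \emph{flex} if $v'$ is a multiple of $v$.

\begin{lemma}\label{lem:flex}
An irreducible curve in $\F^2$ of degree $h$, where $2\le h<p$, has at most
$3h^2$ points that are singular or flexes.
\end{lemma}

\begin{proof}
Let $g(a,c)$ be an irreducible equation of the curve, and put
$\Phi=g_{aa}g_c^2-2g_{ac}g_ag_c+g_{cc}g_a^2$. This polynomial has degree less
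than $3h$ and vanishes at the singular points. At a smooth point we may assume
by symmetry that $g_c\ne0$, and write the curve as $c=\phi(a)$ with a power
series $\phi$ centred at that point. Along the curve $\Phi=-g_c^3\phi''$, so
$\Phi$ vanishes at flexes. If $g$ divided $\Phi$, then $\phi''=0$, and $\phi$
would have no terms of degrees $2,\dots,h$, because $h<p$. The tangent line
would meet the curve with multiplicity greater than $h$, which is impossible.
So B\'ezout's theorem applies to $g$ and $\Phi$.
\end{proof}

\subsection{Wronskians}

\begin{lemma}\label{lem:wronskian}
Let $\mathcal V\subset\F[t]$ be an $r$-dimensional space of polynomials of
degree at most $D<p$, and let $e\ge2r$. For at most $2rD/e$ values
$\tau\in\F$ does $(t-\tau)^e$ divide a nonzero member of $\mathcal V$.
\end{lemma}

\begin{proof}
Assume $r\ge1$. For a basis $\phi_1,\dots,\phi_r$, put
$W=\det(\phi_j^{(i-1)})_{i,j=1}^r$. Up to a nonzero scalar, $W$ is independent
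of the basis, and $\deg W\le rD$. For a monic basis with degrees
$n_1<\dots<n_r<p$, the coefficient of $t^{\sum n_j-r(r-1)/2}$ in $W$ is the
Vandermonde product $\prod_{i<j}(n_j-n_i)$. Thus $W\ne0$. If $(t-\tau)^e$
divides a member of some basis, then $(t-\tau)^{e-r+1}$ divides its column,
so $\tau$ is a root of $W$ of multiplicity at least $e/2$.
\end{proof}

\subsection{Quadratic forms}\label{sec:forms}

We use the following facts about nondegenerate forms over $\Fp$, for $p$ odd;
see \cite[Chapter~IV, \S1]{Serre} and \cite[Theorem~6.26]{LN}. A split binary
form is isometric to $x_1x_2$, and a nonsplit one to the norm form $x^{p+1}$ on
$\F_{p^2}$. In dimension $2m$, put $\epsilon=1$ if $Q$ is split and
$\epsilon=-1$ otherwise. Then
\begin{equation}\label{eq:spheres}
 |\{v\ne0:Q(v)=\rho\}|=
 \begin{cases}
 p^{m-1}(p^m-\epsilon),&\rho\ne0,\\
 (p^{m-1}+\epsilon)(p^m-\epsilon),&\rho=0.
 \end{cases}
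\end{equation}
By Witt's theorem, the orthogonal group is transitive on each of these sets.
Finally, $Q$ vanishes on some subspace $U$ of dimension $m-1$. For every such
$U$, it induces on $U^\perp/U$ a nondegenerate binary form with the same
$\epsilon$.

\section{Interpolation and gradients along lines}\label{sec:lines}

In this section and the next, fix integers $32\le e\le d<p/5$. We consider
lines of the form $\{(t,at+b,ct+f):t\in\F\}$, and identify each with the point
$\ell=(a,b,c,f)$ of $\F^4$. The lines through a point $u=(t_u,y_u,z_u)$ form
an affine plane $\alpha_u\subset\F^4$ with coordinates $(a,c)$. It is a
translate of $V_{t_u}$, where
\[
 V_\tau=\{(a,-\tau a,c,-\tau c):a,c\in\F\},
 \qquad V_\tau\oplus V_{\tau'}=\F^4\quad(\tau\ne\tau').
\]
Orthogonality in $\F^4$ refers to the nondegenerate \emph{Klein form}
\[
 \langle(a,b,c,f),(a',b',c',f')\rangle=af'+a'f-bc'-b'c.
\]
For $v\in V_\tau$ and $v'\in V_{\tau'}$ it equals
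\begin{equation}\label{eq:klein}
 \langle v,v'\rangle=(\tau-\tau')(ac'-a'c).
\end{equation}
For $S\in\F[t,a,b,c,f]$ and $v\in\F^4$, let $\partial_vS$ be the directional
derivative in the last four variables. Define the gradient by
$\langle\nabla S,v\rangle=\partial_vS$; explicitly,
$\nabla S=(S_f,-S_c,-S_b,S_a)$. We say that $S$ \emph{vanishes on} $\ell$ if
$S(t,\ell)$ is the zero polynomial in $t$.

Let $\cP_j$ be the space of polynomials
\[
 S=F(t,\,at+b,\,ct+f,\,a,\,c),
\]
where $F(t,y,z,a,c)$ has degree at most $jd$ in $(t,y,z)$ and at most $je$ in
$(a,c)$. The substitution is invertible, so $S$ determines $F$. The operators
$\partial_a,\partial_b,\partial_c,\partial_f,\partial_t$ on $S$ act on $F$ as
\[
 \partial_a+t\partial_y,\qquad\partial_y,\qquad\partial_c+t\partial_z,\qquad
 \partial_z,\qquad\partial_t+a\partial_y+c\partial_z.
\]
None of them raises the degree in $(t,y,z)$. Only the last can raise the degree
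in $(a,c)$, and by at most one. Consequently
\begin{equation}\label{eq:closed}
 \partial_v\cP_j\subseteq\cP_j,\qquad
 \partial_t^i\cP_j\subseteq\cP_{j+1}\quad(0\le i<e),\qquad
 \cP_j\cP_{j'}\subseteq\cP_{j+j'}.
\end{equation}
On $\alpha_u$ we have $S(t_u,\cdot)=F(u,a,c)$. Thus every $S\in\cP_j$ satisfies
\begin{equation}\label{eq:degrees}
 \deg_tS\le jd,\qquad \deg\bigl(S(t_u,\cdot)|_{\alpha_u}\bigr)\le je.
\end{equation}

\begin{lemma}\label{lem:interpolation}
If $X\subset\F^3$ and $d^3\ge24e|X|$, there is a nonzero $P\in\cP_1$ whose
restriction to $\F\times\alpha_u$ is divisible by $(t-t_u)^e$ for every
$u\in X$.
\end{lemma}

\begin{proof}
Since $e<p$, we need $\partial_t^iP(t_u,\cdot)$ to vanish on $\alpha_u$ for
$0\le i<e$ and $u\in X$. By \eqref{eq:closed} and \eqref{eq:degrees}, the
number of linear conditions is at most
\[
 e|X|\binom{2e+2}2\le4e|X|\binom{e+2}2<\binom{d+3}3\binom{e+2}2=\dim\cP_1.
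 \qedhere
\]
\end{proof}

For a set $\cA\subseteq\cP_4$, a line $\ell$ and a point $u\in\ell$, define
subspaces of $\F^4$ by
\begin{align*}
 G(\cA,\ell)&=\operatorname{span}\{\nabla S(\tau,\ell):S\in\cA,\ \tau\in\F\},\\
 G_u(\cA,\ell)&=\operatorname{span}\{\nabla\partial_t^iS(t_u,\ell):
                 S\in\cA,\ 0\le i<e\}.
\end{align*}
As $\F$ is infinite, $G(\cA,\ell)$ contains all coefficients of the vector
polynomials $\nabla S(t,\ell)$. Hence it contains $G_u(\cA,\ell)$.

\begin{lemma}\label{lem:span}
We have $G_u(\cA,\ell)=G(\cA,\ell)$ for all but at most $128d/e$ points
$u\in\ell$.
\end{lemma}

\begin{proof}
Choose at most four polynomials $S_j\in\cA$ whose gradients along $\ell$ span
$G(\cA,\ell)$. The polynomials $\partial_vS_j(t,\ell)$, with $v\in\F^4$, have
degree at most $4d$ and span a space of dimension at most $16$. If the equality
fails at $u$, some $v$ is orthogonal to $G_u(\cA,\ell)$ but not to
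$G(\cA,\ell)$. Then some $\partial_vS_j(t,\ell)$ is nonzero and divisible by
$(t-t_u)^e$. Now apply Lemma~\ref{lem:wronskian}.
\end{proof}

This already handles coplanar lines. The next lemma is a form of the theorem
of Lewko \cite{Lewko} and Miao and Xie \cite{MX}. A two-page proof of that
theorem, which we have not seen, is announced in \cite{TwoPage}, and we claim
no novelty for the argument here. We write $x_+=\max\{x,0\}$.

\begin{lemma}\label{lem:coplanar}
Every set $Z$ of at most $de/2$ lines in a plane satisfies
\[
 \sum_u\bigl(r_Z(u)-2e\bigr)_+\le129\,\frac de\,|Z|.
\]
\end{lemma}

\begin{proof}
Call $u$ \emph{rich} if $r_Z(u)>2e$. Deleting a line lowers the sum by the
number of rich points on it. So it is enough to find, for nonempty $Z$, a line
of $Z$ with at most $129d/e$ rich points.

After exchanging $y$ and $z$ if necessary, $(t,y)$ are coordinates on the
plane. The members of $\cP_1$ of the form $F(t,at+b,a)$ make up a space of
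dimension $\binom{d+2}2(e+1)>(d+1)|Z|$, which is closed under $\partial_a$ and
$\partial_b$. Among its nonzero members that vanish on $Z$, take $S$ of least
degree in $(a,b)$. This degree lies between $1$ and $d+e<p$, so $S_a$ or $S_b$
is nonzero. By minimality, that derivative fails to vanish on some
$\ell\in Z$. Thus $G(\{S\},\ell)\ne0$.

Let $u\in\ell$ be rich. For $i<e$, the restriction of
$\partial_t^iS(t_u,\cdot)$ to $\alpha_u$ is a polynomial in $a$ alone. It has
degree at most $2e$ and more than $2e$ roots, so it is zero. Hence
$G_u(\{S\},\ell)\perp V_{t_u}$. The nonzero space $G(\{S\},\ell)$ is orthogonal
to at most one $V_\tau$. By Lemma~\ref{lem:span}, $\ell$ has at most
$1+128d/e$ rich points.
\end{proof}

\section{Lines of least order and the Klein form}\label{sec:least}

Let $Z$ be a finite set of lines. For a point $u$, let
$K_u(Z)\subseteq\alpha_u$ be the common zero set of all polynomials on
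$\alpha_u$ of degree at most $5e$ that vanish on $Z\cap\alpha_u$. For
$\ell\in Z\cap\alpha_u$, a \emph{branch of $Z$ at $(u,\ell)$} is an irreducible
curve in $K_u(Z)$ that has $\ell$ as a smooth point. Its tangent line at $\ell$
is a pencil of lines through $u$, which we call its \emph{tangent pencil}.

\begin{proposition}\label{prop:key}
Let $X\subset\F^3$ satisfy $d^3\ge24e|X|$, and let $Z$ be nonempty. There are
a line $\ell\in Z$ and a plane $\Pi\supset\ell$ such that the following holds
for all but at most $260d/e$ points $u\in X\cap\ell$: every branch of $Z$ at
$(u,\ell)$ has a flex at $\ell$, and the lines of its tangent pencil lie in
$\Pi$.
\end{proposition}

\begin{proof}
We may assume that every line of $Z$ has a branch at more than $260d/e$ points
of $X$, since any other line satisfies the conclusion vacuously.

Let $\cS$ consist of the members of $\cP_4$ that vanish on all lines of $Z$.
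By \eqref{eq:closed} and \eqref{eq:degrees},
\begin{equation}\label{eq:vanish}
 \partial_t^iS(t_u,\cdot)=0\ \text{ on }K_u(Z)
 \qquad(S\in\cS,\ 0\le i<e).
\end{equation}
Take $P$ from Lemma~\ref{lem:interpolation}. The \emph{order} of a line $\ell$
is the least degree in $\eta$ of a nonzero term of $P(t,\ell+\eta)$. It is at
most $d+e<p$. Let $\nu$ be the least order of a line of $Z$. Let $\cA$ be the
set of partial derivatives of $P$ of order $\nu-1$ in $a,b,c,f$, with
$\cA=\varnothing$ if $\nu=0$. Then $\cA\subseteq\cS\cap\cP_1$.

Call a point $u$ of a line $\ell$ \emph{regular} if the equality of
Lemma~\ref{lem:span} holds there for both $\cA$ and $\cS$. At most $256d/e$
points of $\ell$ are not regular. So every line of $Z$ has a branch at three
or more regular points.

\emph{Step 1: if $\ell\in Z$ has order $\nu$, then
$B_\ell:=G(\cA,\ell)^\perp$ has dimension at most two.}

Let $H(t,\eta)\ne0$ be the part of $P(t,\ell+\eta)$ of degree $\nu$ in $\eta$.
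For $v\in B_\ell$ we have $\partial_vH=0$. This is trivial if $\nu=0$.
Otherwise $\partial_vH$ is a form of degree $\nu-1<p$ in $\eta$, and its
derivatives of order $\nu-1$ are the polynomials $\partial_vS(t,\ell)=0$ with
$S\in\cA$. Since $\nu<p$, it follows that $H(t,\eta+v)=H(t,\eta)$.

For $u\in X\cap\ell$, the choice of $P$ makes $H(t,\eta)$ divisible by
$(t-t_u)^e$ for all $\eta\in V_{t_u}$, and hence for all
$\eta\in V_{t_u}+B_\ell$. If $\dim B_\ell\ge3$, this sum is $\F^4$ for all $u$
with at most one exception. Choosing $\eta$ with $H(t,\eta)\ne0$ and counting
roots, we get $|X\cap\ell|\le1+d/e$. This contradicts our assumption.

\emph{Step 2: if $\ell\in Z$ has order $\nu$, then}
\begin{equation}\label{eq:isotropic}
 G(\cA,\ell)=G(\cS,\ell)=B_\ell=B_\ell^\perp.
\end{equation}

By \eqref{eq:vanish}, a tangent vector to a branch at $(u,\ell)$ is orthogonal
to $G_u(\cS,\ell)$. Three regular points therefore give nonzero vectors
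\[
 v_1,v_2,v_3\in G(\cS,\ell)^\perp\subseteq B_\ell
\]
lying in three different spaces $V_\tau$. They are pairwise independent. By
Step~1, $B_\ell$ has dimension two and equals $G(\cS,\ell)^\perp$. By
\eqref{eq:klein}, the binary quadratic form $\langle v,v\rangle$ on $B_\ell$
vanishes at $v_1,v_2,v_3$, so it vanishes identically. Thus
$B_\ell=B_\ell^\perp$, which proves \eqref{eq:isotropic}. Also $B_\ell$ is not
one of the spaces $V_\tau$, because it contains $v_1$ and $v_2$. Hence
\begin{equation}\label{eq:dimone}
 \dim(B_\ell\cap V_\tau)\le1\qquad(\tau\in\F).
\end{equation}

\emph{Step 3: second derivatives.}

Let $\cA'\subseteq\cS\cap\cP_2$ be the span of the polynomials $\partial_t^iS$
with $S\in\cA$ and $0\le i<e$. The main point is that
\begin{equation}\label{eq:bracket}
 \langle\nabla S_1,\nabla S_2\rangle\in\cS\qquad(S_1,S_2\in\cA').
\end{equation}
Indeed, this polynomial lies in $\cP_4$ by \eqref{eq:closed}. On a line of
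order greater than $\nu$, both gradients vanish. On a line $\ell\in Z$ of
order $\nu$, both take values in $B_\ell=B_\ell^\perp$.

Now fix $\ell\in Z$ of order $\nu$ and a regular point $u\in\ell$. For
$S_1,S_2,S_3\in\cA'$, put
\[
 g_i=\nabla S_i(t_u,\ell)\in B_\ell,\qquad
 \Theta_{ijk}=\partial_{g_j}\partial_{g_k}S_i(t_u,\ell).
\]
Clearly $\Theta_{ijk}=\Theta_{ikj}$. By \eqref{eq:bracket} and
\eqref{eq:isotropic}, the gradient of $\langle\nabla S_i,\nabla S_j\rangle$ at
$(t_u,\ell)$ is orthogonal to $g_k$. By the product rule, this says that
$\Theta_{ijk}+\Theta_{jik}=0$. Alternating the two relations gives
\[
 \Theta_{123}=-\Theta_{213}=-\Theta_{231}=\Theta_{321}
 =\Theta_{312}=-\Theta_{132}=-\Theta_{123},
\]
so $\Theta_{123}=0$. Since $u$ is regular, every vector of $B_\ell$ is the
gradient at $(t_u,\ell)$ of a member of $\cA'$. Therefore
\begin{equation}\label{eq:flat}
 \partial_v^2S(t_u,\ell)=0\qquad(S\in\cA',\ v\in B_\ell).
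\end{equation}

\emph{Step 4: flexes and the plane.}

Parametrize a branch at $(u,\ell)$ as in \eqref{eq:param}, with
$\gamma(0)=\ell$ and $v,v'\in V_{t_u}$. For $S\in\cA'$, \eqref{eq:vanish} gives
$S(t_u,\gamma(\xi))=0$. The coefficients of $\xi$ and $\xi^2$ are
\[
 \partial_vS(t_u,\ell)=0,\qquad
 \partial_{v'}S(t_u,\ell)+\tfrac12\partial_v^2S(t_u,\ell)=0.
\]
The first equation shows that $v\in B_\ell^\perp=B_\ell$. The second, with
\eqref{eq:flat}, then shows that $v'\in B_\ell$. By \eqref{eq:dimone}, $v'$ is
a multiple of $v$, so the branch has a flex at $\ell$.

Let $(a_1,c_1)\ne(0,0)$ be the $(a,c)$-coordinates of the vector $v_1$ from
Step~2. Let $\Pi$ be the plane containing $\ell$ and parallel to
$(0,a_1,c_1)$; it does not depend on $u$. The $(a,c)$-coordinates of $v$ are
proportional to $(a_1,c_1)$. This follows from \eqref{eq:dimone} if
$v_1\in V_{t_u}$, and otherwise from $\langle v,v_1\rangle=0$ and
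\eqref{eq:klein}. For each $t$, the points of the lines $\ell+\xi v$ and $\ell$
thus differ by a multiple of $(0,a_1,c_1)$. So the tangent pencil lies in
$\Pi$.
\end{proof}

\section{Proof of the incidence estimate}\label{sec:incidence}

\begin{proof}[Proof of Theorem~\ref{thm:incidence}]
Choose coordinates in which $t$ is nonconstant on each of the $n=|\cL|$ lines.
Apply Proposition~\ref{prop:key}, delete the line it provides, and repeat.
This orders the lines as $\ell_1,\dots,\ell_n$ and gives planes
$\Pi_i\supset\ell_i$, so that $(\ell_i,\Pi_i)$ satisfies the proposition for
$Z_i=\{\ell_1,\dots,\ell_i\}$. Discard the incidences $(u,\ell_i)$ at which its
conclusion fails. There are at most $260nd/e$ of them.

Fix $u\in X$, and consider the lines whose incidences with $u$ remain. If
there are any, let $\ell_j$ be the last. Then $K_u(Z_j)\ne\alpha_u$, for
otherwise a parabola through $\ell_j$ would be a branch without a flex. So all
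these lines lie on one curve of degree at most $5e$ in $\alpha_u$. Assign each
of them to an irreducible component containing it.

For each component $C$, of degree $h$, discard the incidences of $u$ with the
first $5eh$ lines assigned to $C$, or with all of them if there are fewer. For
any later line $\ell_i$ assigned to $C$ we have $|Z_i\cap C|>5eh$, so
$C\subseteq K_u(Z_i)$ by B\'ezout's theorem. There are two cases.
\begin{itemize}
\item If $h\ge2$, then $\ell_i$ is a singular point or a flex of $C$. By
Lemma~\ref{lem:flex} there are at most $3h^2$ such lines, and we discard their
incidences with $u$.
\item If $h=1$, then $C$ is a branch equal to its own tangent pencil. Hence
$\Pi_i$ is the plane spanned by the lines of $C$.
\end{itemize}
The degrees $h$ sum to at most $5e$. We have thus discarded at most
$25e^2+75e^2$ further incidences at $u$, and the surviving lines $\ell_i$
through $u$ have at most $5e$ different planes $\Pi_i$.

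Partition $\cL$ into the sets $\cL_\Pi=\{\ell_i:\Pi_i=\Pi\}$, each of size at
most $s\le de/2$. The number of surviving incidences at $u$ is at most
\[
 5e\cdot2e+\sum_\Pi\bigl(r_{\cL_\Pi}(u)-2e\bigr)_+.
\]
Summing over $u$ and applying Lemma~\ref{lem:coplanar} to each $\cL_\Pi$, we
obtain
\[
 I(X,\cL)\le260\,\frac{nd}e+110e^2|X|+129\,\frac{nd}e.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rich}]
Put
\[
 e=\lfloor\sqrt k/30\rfloor,\qquad d=\lceil7\sigma/e\rceil,\qquad
 M=\lfloor d^3/(24e)\rfloor.
\]
The hypotheses on $k$ give $32\le e\le d$ and
$5d\le40\sigma/e\le2400\sigma/\sqrt k<p$. Also $de\ge7\sigma$ and
$M\ge d^3/(48e)$. Suppose that there are $M$ points, each on at least $k$
lines. Since $400e^2\le k/2$, Theorem~\ref{thm:incidence} gives
$kM\le800\sigma^2d/e$, and so $kd^2\le38400\sigma^2$. This is false, because
$kd^2\ge900e^2d^2\ge44100\sigma^2$. Hence
$R_k(\cL)<M\ll\sigma^3/e^4\ll\sigma^3/k^2$.
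\end{proof}

\section{Distance estimates in the plane}\label{sec:plane}

Now take $\F=\overline{\Fp}$. A split plane is $\Fp^2$ with $Q(x)=x_1x_2$. A
nonsplit plane is $\F_{p^2}$ with the norm form, and there we put $x_1=x$ and
$x_2=x^p$. In both cases
\[
 Q(x-x')=(x_1-x_1')(x_2-x_2').
\]
For a set $A$ in the plane, let $\mu_i(A)$ be the largest number of its points
sharing a value of $x_i$. In the nonsplit case $\mu_1=\mu_2=1$. We use the
construction of Elekes and Sharir \cite{ES}, composed with a reflection as in
\cite[Section~9.4]{PSTX}.

\begin{proposition}\label{prop:energy}
If a set $A$ of $N\ge1$ points satisfies $\mu_1\mu_2\le2N$ and
$\mu_1+\mu_2\le N/2$, then
\[
 |\Delta_Q(A)|\gg\min\left\{p,\ \frac N{\log N},\ \frac{N^2}p\right\}.
\]
\end{proposition}

\begin{proof}
Let $\mathcal E$ count the quadruples $(x,x',w,w')\in A^4$ with
$Q(x-x')=Q(w-w')\ne0$. At least $N^2-N(\mu_1+\mu_2)\ge N^2/2$ ordered pairs
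have nonzero distance. By Cauchy--Schwarz,
$|\Delta_Q(A)|\ge N^4/(4\mathcal E)$. It therefore suffices to prove
\begin{equation}\label{eq:energy}
 \mathcal E\ll N^4/p+N^3\log N+pN^2.
\end{equation}

Let $\cL$ consist of the $N^2$ distinct lines
\[
 \ell_{x,w}=\{(t,\ w_1-tx_2,\ x_1-tw_2):t\in\F\},\qquad x,w\in A.
\]
A plane containing one of them has an equation
$\kappa_1y+\kappa_2z+\kappa_3t=\kappa_4$ with $(\kappa_1,\kappa_2)\ne(0,0)$. It
contains $\ell_{x,w}$ exactly when
\[
 \kappa_1w_1+\kappa_2x_1=\kappa_4,\qquad\kappa_1x_2+\kappa_2w_2=\kappa_3.
\]
If $\kappa_1\kappa_2\ne0$, then $x$ determines $w$. Otherwise the equations fix
$(w_1,x_2)$ or $(x_1,w_2)$. So a plane contains at most
$\max\{N,\mu_1\mu_2\}$ lines, and Corollary~\ref{cor:rich} applies with
$\sigma=2N$.

For a quadruple counted by $\mathcal E$, the distinct lines $\ell_{x,w}$ and
$\ell_{x',w'}$ meet at
\[
 t=\frac{w_1-w_1'}{x_2-x_2'}=\frac{x_1-x_1'}{w_2-w_2'}.
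\]
This value lies in $\Fp^\times$ in the split case and has norm one in the
nonsplit case. In both cases $t^{p-\epsilon}=1$. Let $Y$ be the set of points
$u$ with $t_u^{p-\epsilon}=1$. Then
\[
 \mathcal E\le\sum_{u\in Y}r_\cL(u)\bigl(r_\cL(u)-1\bigr),\qquad
 \sum_{u\in Y}r_\cL(u)\le(p+1)N^2.
\]
Moreover $r_\cL(u)\le N$ on $Y$, since $u$ and $x$ determine $w$ when
$t_u\ne0$.

Put $k_0=10^7(1+4N^2/p^2)$. The points with $r_\cL(u)<k_0$ contribute at most
$k_0(p+1)N^2\ll pN^2+N^4/p$ to the first sum. The other points fall into
$O(\log N)$ ranges $k\le r_\cL(u)<2k$ with $k_0\le k\le N$. Each range
contributes at most $4k^2R_k(\cL)\ll N^3$. This proves \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
In the nonsplit case the claim is trivial for $|E|<4$. Otherwise apply
Proposition~\ref{prop:energy} to $E$, and note that $\log|E|\le2\log p$ and
$|E|^2/p\ge|E|/3$.

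In the split case we use the dyadic selection of \cite{PSTX}. Group the
nonempty fibres of $x_1$ on $E$ according to the interval $[2^j,2^{j+1})$
containing their size. The union $A$ of one group has $N\gg|E|/\log p$ points.
It consists of at most $N/2^j$ fibres, so $\mu_1(A)<2^{j+1}$ and
$\mu_2(A)\le N/2^j$. Thus $\mu_1\mu_2\le2N$.

If $\mu_1+\mu_2\le N/2$, Proposition~\ref{prop:energy} gives the result,
because both $N/\log N$ and $N^2/p$ are $\gg|E|/\log^2p$. If not, a horizontal
or vertical line contains more than $N/4$ points of $A$. As $|E|>p$, some point
of $E$ lies off this line. Its distances to the points of the line are all
different, so $|\Delta_Q(E)|>N/4$.
\end{proof}

\begin{remark}
Although Theorem~\ref{thm:even} does not need it, one citation also recovers
the bound $|\Delta_Q(A)|\gg N/\log(2N)$ of \cite[Theorem~1.3]{PSTX}, for
nonsplit $Q$ and $N\le p$. By \cite[Corollary~40]{Kollar}, if $n\le p^2$ lines
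in three-space over a finite field of characteristic $p$ have at most
$\sqrt n$ members in any plane and at most $2\sqrt n$ on any quadric, then they
have $O(n^{3/2})$ intersection points. Our lines are defined over $\F_{p^2}$,
at most $N$ lie in a plane, and they cross the plane $t=0$ in the distinct
points of an $N\times N$ grid. A quadric either is a union of planes or cuts
$t=0$ in a curve of degree at most two. In both cases it contains at most $2N$
of the lines. Since $k_0\ll1$, the points with $r_\cL(u)<k_0$ now contribute
$O(N^3)$, and $\mathcal E\ll N^3\log(2N)$.
\end{remark}

\section{Distances in even dimensions}\label{sec:even}

The first assertion of the next lemma is a case of the extraction theorem of
\cite{PSX}. The second uses the collision identity of
\cite[Lemma~10.2]{PSTX}. We prove both.

\begin{lemma}\label{lem:extraction}
Let $Q$ be nondegenerate on $\Fp^{2m}$, and let $E\subseteq\Fp^{2m}$ satisfy
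$1\le|E|\le p^{m+1}$. There are a nondegenerate binary form $Q'$ with the same
$\epsilon$ and a set $A\subseteq\Fp^2$ such that
\[
 \Delta_{Q'}(A)\subseteq\Delta_Q(E),\qquad|A|\ge\frac{|E|}{3p^{m-1}}.
\]
If $Q$ is split and $|E|>p^m$, we can also require $|A|>p$.
\end{lemma}

\begin{proof}
For $m=1$ take $A=E$. For $m\ge2$, choose $U$ uniformly among the
$(m-1)$-dimensional subspaces on which $Q$ vanishes. A \emph{section} is the
image in $U^\perp/U$ of a set $(E-x)\cap U^\perp$, where $x\in\Fp^{2m}$. All
distances of a section are distances of $E$. Let $A$ be a largest section,
over all $U$ and $x$.

Fix $v\ne0$. By transitivity of the orthogonal group, $\Pr(v\in U^\perp)$ is
the proportion of $\{v'\ne0:Q(v')=Q(v)\}$ that lies in $U^\perp$, and likewise
for $U$. We count by applying \eqref{eq:spheres} to $\Fp^{2m}$ and to
$U^\perp/U$. If $Q(v)\ne0$, then
\[
 \Pr(v\in U)=0,\qquad\Pr(v\in U^\perp)=\frac{p-\epsilon}{p^m-\epsilon}.
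\]
If $Q(v)=0$, both probabilities equal $1/(p^m+1)$ in the nonsplit case, while
in the split case
\[
 \Pr(v\in U)=\frac{p^{m-1}-1}{(p^{m-1}+1)(p^m-1)},\qquad
 \Pr(v\in U^\perp)=\frac{(2p-1)p^{m-1}-1}{(p^{m-1}+1)(p^m-1)}.
\]
So $\Pr(v\in U^\perp)\le2p^{1-m}$ in all cases. For split $Q$ and every
$v\ne0$, we also have
\begin{equation}\label{eq:collision}
 \Pr(v\in U^\perp)-p\Pr(v\in U)=\frac{p-1}{p^m-1}.
\end{equation}

For a subspace $W$, let $D(W)$ count the pairs $(x,y)\in E^2$ with $x-y\in W$.
Put $\widehat E(v)=\sum_{x\in E}\exp(2\pi i\,x\cdot v/p)$, where the dot is the
bilinear form of $Q$. Orthogonality of characters gives
$p^{m+1}D(U)=\sum_{v\in U^\perp}|\widehat E(v)|^2$. By Parseval's identity,
\[
 \mathbb E\,D(U)\le p^{-m-1}\bigl(|E|^2+2p^{1-m}p^{2m}|E|\bigr)\le3|E|.
\]
By Cauchy--Schwarz, there is a $U$ such that $E$ meets at least $|E|/3$ cosets
of $U$. These are distributed among the $p^{m-1}$ cosets of $U^\perp$, so
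$|A|\ge|E|/(3p^{m-1})$.

For split $Q$ and $|E|>p^m$, summing \eqref{eq:collision} over pairs of
distinct points and adding the diagonal gives
\[
 \mathbb E\bigl[D(U^\perp)-pD(U)\bigr]
 =(p-1)|E|\left(\frac{|E|-1}{p^m-1}-1\right)>0.
\]
On the other hand, Cauchy--Schwarz within each coset of $U^\perp$ gives
$D(U^\perp)\le|A|\,D(U)$ for every $U$. Hence $|A|>p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Put $j=2$ if $Q$ is split and $j=1$ otherwise. Apply
Lemma~\ref{lem:extraction} to a subset of $E$ of size $\min\{|E|,p^{m+1}\}$.
The resulting planar set has more than $p$ points in the split case, and at
least $p/3$ points in the nonsplit case. Since $p^2/\log^jp\gg p$,
Theorem~\ref{thm:plane} gives
\[
 |\Delta_Q(E)|\gg\min\left\{p,\ \frac{|E|}{p^{m-1}\log^jp}\right\}.
\]
If $|E|\le p^{m+1/2}$, then $\log p\le2L_E$, and the theorem follows. If
$|E|>p^{m+1/2}$, the right-hand side is $\gg p$, which is again enough.
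\end{proof}

\end{document}
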